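\documentclass[a4paper,11pt]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{te}{Theorem}[section]
\newtheorem{lem}[te]{Lemma}
\theoremstyle{definition}
\newtheorem{re}[te]{Remark}
\newtheorem{ex}[te]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\s}{\mathcal{S}}
\newcommand{\g}{\mathcal{G}}
\newcommand{\ir}{\mathcal{I}}
\newcommand{\n}{\mathcal{N}}
\newcommand{\f}{\mathcal{F}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\sat}[1]{\overline{\langle #1\rangle}}

\title{Wonderful models for toric arrangements\\ through orders of vanishing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Moci's theorem that the wonderful model of a toric arrangement is smooth, with a normal crossing boundary whose strata are irreducible and indexed by nested sets. Orders of vanishing attach a flag of layers to each point of the model, and local coordinates can be read from this flag. The same construction, applied to arcs, parametrizes the strata.
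\end{abstract}

\section{Introduction}

The wonderful models of De Concini and Procesi \cite{DP} replace an arrangement of linear subspaces by a normal crossing divisor, without changing its complement. Moci \cite{Mo} carried their construction over to toric arrangements. Projective versions and their cohomology have since been studied in \cite{DG1}, \cite{DG2}, \cite{GPS}.

Consider a complex torus $T$ with character lattice $\Lambda$. A finite set $\widetilde X$ of pairs $(\lambda,a)$, with $0\neq\lambda\in\Lambda$ and $a\in\C^*$, determines a \emph{toric arrangement}, whose hypersurfaces and complement are
$$H_{\lambda,a}\doteq\{t\in T\mid \lambda(t)=a\},\qquad \R\doteq T\setminus\bigcup_{(\lambda,a)\in\widetilde X}H_{\lambda,a}.$$
The model $\Z$ is the closure of the graph of a map from $\R$ to a product of projective spaces, one for each irreducible layer $C$. By \cite[Theorems 4.5 and 5.3]{Mo}, $\Z$ is smooth and $\Z\setminus\R$ is a normal crossing divisor with one component $\D_C$ for each $C$. Some of these components meet exactly when they are indexed by a nested set, and then their intersection is smooth and irreducible.

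Two methods are in use for results of this kind. That of \cite{DP} and \cite{Mo} builds an atlas: one defines a chart for each maximal nested set, maps it to the model, shows that the map is an embedding, shows by the valuative criterion that the charts cover, and compares their coordinates on overlaps. (See \cite{Go} for an atlas in a weighted, differentiable setting.) That of \cite{FM}, \cite{MP} and \cite{Li}, on which \cite{DG1}, \cite{DG2} and \cite{GPS} rely, follows the arrangement and its nested sets through a sequence of blow-ups, and then identifies the result with the closure of the graph. The general theorem \cite[Theorem 1.2 and Section 5.4]{Li} does not give irreducibility of the strata, which can fail in that generality.

Here we prove the whole of Moci's theorem, for any building set in his integral sense, by starting from a point $x\in\Z$. The ideals of the layers vanish at $x$ to certain orders, and these orders define a flag. The factors of the flag are a nested set by definition, and they give $n=\dim T$ functions which generate the local ring at $x$ up to localization. As $x$ is arbitrary, there is no covering to prove. The divisors $\D_C$ are defined globally by a triangular linear system, so there is nothing to glue. Finally, the limits of the arcs with a given flag are the image of an explicit irreducible variety; this shows both that the strata exist and that they are irreducible. We use no blow-ups, no maximal nested sets, and no earlier result on wonderful models.

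Several ingredients are borrowed. Adapted bases and the form of the coordinates come from \cite{DP} and \cite{Mo}, and the definition of nested sets by flags from \cite{MP}. The two lemmas of Section 3 are in \cite[Section 3]{Mo}; we prove them again. Formula (\ref{div}), which we take as a definition, is a known consequence of the blow-up construction (see \cite{FM}, \cite{WY}). Points of models have been described by flags in \cite{FK} and assigned nested sets in \cite{Go}. The flag of an arc appears in the covering argument of \cite{DP} and \cite{Mo}. Arcs on hyperplane arrangements are sorted by their orders of contact in \cite{Mu} and \cite{BT}, and the general link between such families of arcs and the strata of a resolution is due to \cite{ELM}. Our contribution is to take the flag in the local ring of the model, before smoothness is known, and to derive the theorem from it.

\bigskip

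Section 2 introduces the model, its divisors and the flag of a local ring. Section 3 contains the combinatorics. Smoothness and the local equations of the divisors are obtained in Section 4. In Section 5 we study limits of arcs and deduce the main result, Theorem \ref{main}.

\section{First definitions and remarks}

\subsection{Layers}

Let $n$ be the rank of $\Lambda$, so that $T=\mathrm{Hom}(\Lambda,\C^*)$ has dimension $n$ and Lie algebra $V\doteq\mathrm{Hom}(\Lambda,\C)$. As in \cite{Mo}, we split the hypersurfaces into their connected components, and so assume that every $\lambda$ occurring in $\widetilde X$ is primitive.

A \emph{layer} is a connected component of a nonempty intersection of one or more of the hypersurfaces. For $B\subseteq\Lambda$ put $\sat{B}\doteq\Lambda\cap\langle B\rangle_{\mathbb Q}$, a direct summand of $\Lambda$. For a layer $W$, let $X_W$ be the set of characters of the hypersurfaces containing $W$, let $\Lambda_W\doteq\sat{X_W}$, and let $I_W\subset\C[T]$ be the ideal of $W$.

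\begin{re}\label{lay}
The equations $\lambda=\lambda(t)$, $\lambda\in B$, define as a scheme the translate by $t$ of the smooth group $\mathrm{Hom}(\Lambda/\langle B\rangle_{\mathbb Z},\C^*)$, whose identity component is the torus $\mathrm{Hom}(\Lambda/\sat{B},\C^*)$. This has two standard consequences.
\begin{enumerate}
\item A layer $W$ is a translate of a subtorus with Lie algebra $V_W\doteq\Lambda_W^\perp$, and $\Lambda_W$ consists of the characters constant on $W$. If $\lambda_1,\dots,\lambda_r$ is a basis of $\Lambda_W$, with values $a_1,\dots,a_r$ on $W$, then the $\lambda_i-a_i$ generate $I_W$.
\item If two layers $W,W'$ contain $t$, the component of $W\cap W'$ through $t$ is a layer, and its ideal agrees with $I_W+I_{W'}$ in the local ring $\oo_{T,t}$.
\end{enumerate}
\end{re}

\subsection{The model and its divisors}

With the notation of Remark \ref{lay}, each layer gives a map
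$$\varphi_W\doteq[\lambda_1-a_1:\dots:\lambda_r-a_r]\colon\ T\setminus W\longrightarrow\mathbb P_W\doteq\mathbb P^{r-1}.$$
Given a set $\g$ of layers, the \emph{model} $\Z$ is the closure in $T\times\prod_{G\in\g}\mathbb P_G$ of the graph of $(\varphi_G)_{G\in\g}$ over $\R$. It is an irreducible variety, and the projection $\pi\colon\Z\to T$ is proper. Since the graph is closed over $\R$, we may identify $\pi^{-1}(\R)$ with $\R$, and regard the local rings of $\Z$ as subrings of $\C(T)$.

\begin{re}\label{loc}
Let $\oo$ be the local ring of a point $x\in\Z$. For each $G\in\g$ choose a homogeneous coordinate of $\mathbb P_G$ which is nonzero at $x$, and let $g_G$ be the corresponding generator of $I_G$. The affine coordinates of $\mathbb P_G$ restrict on $\Z$ to the ratios $(\lambda_i-a_i)/g_G$. Hence $I_G\oo=g_G\oo$, and $\oo$ is the localization at $x$ of the algebra
$$\C[T]\big[\,f/g_G\ :\ G\in\g,\ f\in I_G\,\big].$$
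\end{re}

In particular the scheme $\pi^{-1}(G)$ is a Cartier divisor. We define Cartier divisors $\D_C$, $C\in\g$, by
\begin{equation}\label{div}
\pi^{-1}(G)=\sum_{C\in\g,\ C\subseteq G}\D_C\qquad\text{for all }G\in\g.
\end{equation}
This system is triangular with ones on the diagonal, so any system of the same form has exactly one solution, in any abelian group. We do not yet claim that $\D_C$ is effective.

\subsection{Orders and flags}

A \emph{flag} is a sequence of layers $\f=(W_1\subseteq\dots\subseteq W_k)$. We allow repetitions, and also $k=0$.

\begin{lem}\label{flag}
Let $\oo_{T,t}\to\oo$ be a local homomorphism to a noetherian local ring $(\oo,\m)$, with $I_W\oo\neq0$ for every layer $W$. Define the \emph{order} of $W$ by
$$m(W)\doteq\max\{h\geq0\mid I_W\oo\subseteq\m^h\}.$$
Then there is a unique flag such that, for every layer $W$,
\begin{equation}\label{ord}
m(W)=\#\{h\mid W_h\subseteq W\}.
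\end{equation}
\end{lem}

\begin{proof}
The orders are finite by Krull's intersection theorem; let $k$ be the largest. For $1\leq h\leq k$, the layers of order at least $h$ contain $t$, so by Remark \ref{lay}(2) there is a smallest one, $W_h$. Since $m$ is weakly increasing, $m(W)\geq h$ if and only if $W\supseteq W_h$. This is equivalent to (\ref{ord}), and it determines $W_h$.
\end{proof}

\section{Combinatorial definitions}

\subsection{Building sets and irreducible layers}

The \emph{factors} of a layer $W$ are the minimal elements of $\{G\in\g\mid G\supseteq W\}$. We call $\g$ a \emph{building set} if, for every layer $W$,
$$\Lambda_W=\bigoplus_{C\text{ factor of }W}\Lambda_C.$$
A building set contains every hypersurface of the arrangement, since a hypersurface lies in no other layer. Moreover $C\subseteq G$ implies $0\neq\Lambda_G\subseteq\Lambda_C$, and therefore
\begin{equation}\label{one}
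G\in\g\text{ contains exactly one factor of $W$ if $G\supseteq W$, and none otherwise.}
\end{equation}

A partition $B=\bigsqcup B_i$ of a finite subset of $\Lambda$ is an \emph{integral decomposition} if $\sat{B}=\bigoplus\sat{B_i}$. A layer $W$ is \emph{irreducible} if $X_W$ has no integral decomposition with more than one part. The model of \cite{Mo} is that of the set $\ir$ of irreducible layers.

\begin{lem}
The set $\ir$ is a building set.
\end{lem}

\begin{proof}
Given $W$, take an integral decomposition $X_W=\bigsqcup B_i$ with as many parts as possible. Let $C_i$ be the component containing $W$ of the intersection of the hypersurfaces indexed by $B_i$. Then $\Lambda_{C_i}=\sat{B_i}$, so $\Lambda_W=\bigoplus\Lambda_{C_i}$ and $X_{C_i}=B_i$. The $C_i$ are pairwise incomparable, and irreducible by maximality. It remains to show that every $G\in\ir$ containing $W$ contains some $C_i$.

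Put $A_i\doteq X_G\cap B_i$. Any $\lambda\in\Lambda_G$ is a sum of vectors $\nu_i\in\langle A_i\rangle_{\mathbb Q}$. These must be the components of $\lambda$ in $\bigoplus\Lambda_{C_i}$, so they lie in $\Lambda$. Hence $\Lambda_G=\bigoplus\sat{A_i}$. As $G$ is irreducible, $X_G\subseteq B_i$ for some $i$, that is, $G\supseteq C_i$.
\end{proof}

From now on $\g$ is any building set.

\subsection{Nested sets and adapted bases}

The \emph{factors of a flag} are the factors of its members. A subset of $\g$ is \emph{nested} if all its elements are factors of one flag.

\begin{lem}\label{nest}
Let $\s$ be a nested set.
\begin{enumerate}
\item Two elements $C,C'\in\s$ with $\Lambda_C\cap\Lambda_{C'}\neq0$ are comparable.
\item Some basis of $\Lambda$ is \emph{adapted} to $\s$: it contains a basis of $\Lambda_C$ for each $C\in\s$.
\item The intersection of the elements of $\s$ is connected.
\end{enumerate}
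\end{lem}

\begin{proof}
Let $\s$ consist of factors of $W_1\subseteq\dots\subseteq W_k$.

(1) Say $C$ is a factor of $W_h$ and $C'$ of $W_{h'}$, with $h\leq h'$. Then $C'$ contains a factor $C''$ of $W_h$. From $\Lambda_{C'}\subseteq\Lambda_{C''}$ we get $\Lambda_C\cap\Lambda_{C''}\neq0$, so $C=C''\subseteq C'$.

(2) Choose a basis of $\Lambda_C$ for each factor $C$ of $W_k$, and go down the flag. The bases chosen for the factors of $W_{h+1}$ together form a basis of $\Lambda_{W_{h+1}}$. By (\ref{one}), each of its vectors lies in $\Lambda_C$ for one factor $C$ of $W_h$. Those lying in a given $\Lambda_C$ span a direct summand of $\Lambda$, hence of $\Lambda_C$; complete them to a basis of $\Lambda_C$. At the end, complete the resulting basis of $\Lambda_{W_1}$ to a basis of $\Lambda$.

(3) An adapted basis identifies $T$ with $(\C^*)^n$. The intersection is then defined by giving some coordinates the values they take on $W_1$.
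\end{proof}

\section{Local rings and smoothness}

\subsection{The nested set of a point}

Fix $x\in\Z$, with local ring $(\oo,\m)$, and put $t\doteq\pi(x)$. Lemma \ref{flag} gives a flag $W_1\subseteq\dots\subseteq W_k$ of layers through $t$. Let $\s=\s_x$ be the nested set of all its factors.

Choose a basis $\lambda_1,\dots,\lambda_n$ adapted to $\s$, and set $y_i\doteq\lambda_i-\lambda_i(t)$. For $C\in\s$, the ideal $I_C$ is generated by the $y_i$ which it contains. Since $I_C\oo$ is principal and $\oo$ is local, one of these $y_i$ generates $I_C\oo$. Choose one and call it $y_C$.

\begin{lem}\label{core}
~
\begin{enumerate}
\item If $C\subsetneq C'$ are in $\s$, then $I_{C'}\oo\subseteq y_C\m$.
\item If $G\in\g$ contains $t$, there is a largest $C\in\s$ contained in $G$, and $I_G\oo=y_C\oo$.
\end{enumerate}
\end{lem}

\begin{proof}
Note that an ideal properly contained in $y_C\oo$ is contained in $y_C\m$.

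(1) Let $C'$ be a factor of $W_h$. By minimality $C\not\supseteq W_h$, so $m(C)<h\leq m(C')$. Hence the inclusion $I_{C'}\oo\subseteq y_C\oo$ is proper.

(2) Let $h\doteq m(G)\geq1$. Then $G$ contains a factor $C$ of $W_h$, and $I_G\oo\subseteq y_C\oo\subseteq\m^h$. The first inclusion is an equality, because $I_G\oo\not\subseteq\m^{h+1}$. Any $C'\in\s$ contained in $G$ is comparable with $C$ by Lemma \ref{nest}(1). It is not larger than $C$, for then (1) would give $I_G\oo\subseteq y_C\m$.
\end{proof}

\subsection{Smoothness of the model}

By Lemma \ref{nest}(1), the elements of $\s$ properly contained in a given $C\in\s$ form a chain, and so do those on which a given $y_i$ vanishes. Let $C^-$ and $C(i)$ be the largest elements of these two chains, and set
$$z_C\doteq\frac{y_C}{y_{C^-}}\in\m,\qquad u_i\doteq\frac{y_i}{y_{C(i)}}\in\oo,$$
where the denominator is $1$ if the chain is empty. Telescoping gives
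\begin{equation}\label{mon}
y_C=\prod_{C'\in\s,\ C'\subseteq C}z_{C'},\qquad y_i=u_i\prod_{C\in\s,\ y_i\in I_C}z_C.
\end{equation}
If $y_i=y_C$, then $C(i)=C$ by Lemma \ref{core}(1), and $u_i=1$. In particular the $y_C$ are distinct. Let $J$ be the set of the $n-|\s|$ indices $i$ such that $y_i$ is not one of them.

\begin{te}\label{smooth}
The $n$ functions $z_C$ $(C\in\s)$ and $u_i$ $(i\in J)$ identify a Zariski neighborhood of $x$ with an open subset of $\C^n$. Near $x$, the divisor $\D_C$ is the divisor of $z_C$ if $C\in\s$, and is zero otherwise.
\end{te}

\begin{proof}
For $G\in\g$ put
$$\mu_G\doteq\prod_{C\in\s,\ C\subseteq G}z_C.$$
This is $1$ if $t\notin G$, and is the function $y_C$ of Lemma \ref{core}(2) if $t\in G$. In both cases $I_G\oo=\mu_G\oo$. So the divisors described in the statement solve (\ref{div}) near $x$, and the second claim follows from uniqueness of the solution.

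Let $P\subset\oo$ be the $\C$-algebra generated by our $n$ functions. By (\ref{mon}) it contains the algebraically independent elements $y_1,\dots,y_n$, so it is a polynomial ring in these $n$ generators. Let $A\subseteq\oo$ be its localization at $\m\cap P$. The first claim amounts to $A=\oo$.

An element of $A$ which does not vanish at $x$ is invertible in $A$. This applies to $\lambda_i=y_i+\lambda_i(t)$, so $\C[T]\subseteq A$. Then (\ref{mon}) gives $I_C\subseteq y_CA$ for every $C\in\s$, and hence $I_G\subseteq\mu_GA$ for every $G\in\g$. In particular $g_G/\mu_G\in A$. This function does not vanish at $x$, because $g_G$ and $\mu_G$ both generate $I_G\oo$. Therefore $I_G\subseteq g_GA$, and $A=\oo$ by Remark \ref{loc}.
\end{proof}

Thus $\Z$ is smooth, the $\D_C$ are effective, and
\begin{equation}\label{sx}
\s_x=\{C\in\g\mid x\in\D_C\}.
\end{equation}

\begin{ex}
We use an example from \cite{Mo}. The curves $H=\{t_1t_2=1\}$ and $H'=\{t_1=t_2\}$ of $(\C^*)^2$ meet at $p=(1,1)$ and $q=(-1,-1)$, and $\ir=\{H,H',p,q\}$. At the point over $p$ in the direction of $H$, these four layers have orders $2,1,1,0$. The flag is $p\subset H$, and the adapted basis $t_1,\,t_1t_2$ gives the coordinates $z_p=t_1-1$ and $z_H=(t_1t_2-1)/(t_1-1)$.
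\end{ex}

\section{The normal crossing divisor}

\subsection{Limits of arcs}

An \emph{arc} is a holomorphic germ $\gamma\colon(\C,0)\to T$ with $\gamma(s)\in\R$ for small $s\neq0$. Each $\varphi_G\circ\gamma$ extends across $0$, so $\gamma$ lifts to a germ in $\Z$, whose value at $0$ we call the \emph{limit} of $\gamma$. Lemma \ref{flag}, with $\oo=\C\{s\}$, attaches a flag to $\gamma$; here $m(W)$ is the order of contact of $\gamma$ with $W$. Let $\Z(\f)$ be the set of limits of the arcs with flag $\f$.

\begin{lem}\label{arc}
Let $\f=(W_1\subseteq\dots\subseteq W_k)$ be any flag, and put $W_{k+1}\doteq T$, $V_T\doteq V$.
\begin{enumerate}
\item $\Z(\f)$ is nonempty and irreducible, and $\pi(\Z(\f))$ is dense in $W_1$.
\item For every $x\in\Z(\f)$, the set $\s_x$ is the set of factors of $\f$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $m$ be defined from $\f$ by (\ref{ord}).

(1) Write an arbitrary germ as $\gamma(s)=t\exp(sv_1+s^2v_2+\cdots)$, with $t\in T$ and $v_j\in V$. This means that
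$$\lambda(\gamma(s))=\lambda(t)\exp\big(sv_1(\lambda)+s^2v_2(\lambda)+\cdots\big)\qquad(\lambda\in\Lambda).$$
The order of contact with $W$ is therefore $0$ if $t\notin W$, and otherwise it is the least $j$ with $v_j\notin V_W$ (infinite if there is none). When it is finite, $\varphi_W(\gamma(s))$ tends respectively to
\begin{equation}\label{lim}
\varphi_W(t)\qquad\text{or}\qquad[a_1v_j(\lambda_1):\dots:a_rv_j(\lambda_r)],
\end{equation}
where the $\lambda_i$ and $a_i$ are those defining $\varphi_W$. It follows that $\gamma$ is an arc with flag $\f$ if and only if
$$(t,v_1,\dots,v_k)\in W_1\times V_{W_2}\times\dots\times V_{W_{k+1}}$$
and, for every layer $W$,
$$t\notin W\ \text{ if }m(W)=0,\qquad v_j\notin V_W\ \text{ if }m(W)=j\geq1.$$
Each of the last conditions removes a proper closed subset of the product. Indeed $W_1\not\subseteq W$ in the first case; in the second, $W$ meets $W_{j+1}$ without containing it, so $V_{W_{j+1}}\not\subseteq V_W$. What remains is a nonempty open subset $U$ of an irreducible variety. The formulas (\ref{lim}) define a morphism $U\to\Z$ with image $\Z(\f)$, and its composite with $\pi$ is the projection to $W_1$.

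(2) Take an arc with flag $\f$ and limit $x$. Let $d_C$ be the order of vanishing, along its lift, of a local equation of $\D_C$. By (\ref{div}),
$$m(G)=\sum_{C\in\g,\ C\subseteq G}d_C\qquad\text{for all }G\in\g.$$
By (\ref{ord}) and (\ref{one}), the numbers $\#\{h\mid C\text{ is a factor of }W_h\}$ solve the same system, so they are the $d_C$. Finally $d_C>0$ means $x\in\D_C$, and we conclude by (\ref{sx}).
\end{proof}

\subsection{The main theorem}

Put $\D\doteq\bigcup_{C\in\g}\D_C$, and $\D_\n\doteq\bigcap_{C\in\n}\D_C$ for $\n\subseteq\g$.

\begin{te}\label{main}
Let $\g$ be a building set, for instance $\g=\ir$. Then $\Z$ is smooth, and:
\begin{enumerate}
\item The complement of $\D$ in $\Z$ is $\R$.
\item $\D$ has normal crossings, its irreducible components are the $\D_C$ for $C\in\g$, and $\pi(\D_C)=C$.
\item $\D_\n$ is nonempty exactly when $\n$ is nested.
\item In that case $\D_\n$ is smooth and irreducible, of codimension $|\n|$.
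\end{enumerate}
\end{te}

\begin{proof}
By Theorem \ref{smooth}, $\Z$ is smooth, and near any point the divisors $\D_C$ through it are distinct coordinate hyperplanes. So $\D$ has normal crossings, a nonempty $\D_\n$ is smooth of codimension $|\n|$, and
$$\D_\n^\circ\doteq\{x\in\Z\mid\s_x=\n\}$$
is dense in $\D_\n$.

By (\ref{div}), $\D$ is the preimage of $\bigcup_{G\in\g}G$. This union is $T\setminus\R$, because $\g$ contains the hypersurfaces. This proves (1).

If $x\in\D_\n$, then $\n\subseteq\s_x$, so $\n$ is nested. Conversely, if $\n$ consists of factors of $\f$, then $\D_\n\supseteq\Z(\f)\neq\emptyset$ by Lemma \ref{arc}. This proves (3).

Now let $\n$ be nested and $x\in\D_\n^\circ$. In the coordinates at $x$, the equations $z_C=s$ ($C\in\n$) and $u_i=u_i(x)$ ($i\in J$) define an arc with limit $x$. We claim that its flag $\f$ does not depend on $x$. By (\ref{div}), the order of contact of the arc with a hypersurface $H$ of the arrangement is $\#\{C\in\n\mid C\subseteq H\}$. The length of $\f$ is the largest of these numbers, and $W_h$ is the component through $\pi(x)$ of the intersection of the hypersurfaces containing at least $h$ elements of $\n$. This intersection contains $K\doteq\bigcap_{C\in\n}C$, which contains $\pi(x)$ and is connected by Lemma \ref{nest}(3). So $W_h$ is the component containing $K$, and the claim holds.

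Thus $\D_\n^\circ\subseteq\Z(\f)$. Equality holds, since $\s_x$ is constant on $\Z(\f)$ by Lemma \ref{arc}(2). By Lemma \ref{arc}(1), $\D_\n^\circ$ and its closure $\D_\n$ are irreducible. This proves (4).

Finally, $C\in\g$ is the only factor of the one-term flag $(C)$, so $\D_C$ is nonempty and irreducible. The set $\pi(\D_C)$ is closed, contained in $C$ by (\ref{div}), and dense in $C$ by Lemma \ref{arc}. This completes (2).
\end{proof}

\begin{re}
In \cite{Mo}, $\D_C$ is defined as the closure of the hyperplane $z_C=0$ in a chart where $\pi$ has the form $\lambda_E-a_E=\prod_{F\subseteq E}z_F$, with $E$ and $F$ ranging over a maximal nested set. That closure is an irreducible component of $\Z\setminus\R$ which dominates $C$. By Theorem \ref{main}(2), it is the divisor $\D_C$ defined by (\ref{div}).
\end{re}

\end{document}
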